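\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Ein}{\operatorname{Ein}}
\newcommand{\Riem}{\operatorname{Riem}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\one}{\mathbf 1}

\title{Continuum limit and instability\\ of the pseudo gauge modes in Regge Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

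\begin{abstract}
Curvature breaks the vertex translation symmetry of 4D Regge Calculus and turns four gauge modes per vertex into pseudo gauge modes. It is shown that these modes survive the continuum limit. On the Kuhn lattice the vertex positions obey four second order field equations, with an explicit Lagrangian quadratic in the Weyl tensor. The equations contain neither the lattice spacing nor the overall size of the curvature, and their nondegenerate analytic solutions are locally limits of exact Regge solutions. These equations are then shown to be ill posed. At any point of non-vanishing Weyl curvature, for a generic spatial lattice, lapse and shift, and for all sufficiently small time steps, at least one of two opposite orders of the tent moves gives complex characteristics. For that order the exact Regge evolution admits no stability estimate uniform in the lattice spacing, whatever finite loss of derivatives is allowed.
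\end{abstract}

\section{Introduction}

A discretization derived from an action has a dynamics of its own, which need not share the gauge symmetries of the continuum. Regge Calculus \cite{Regge} is the standard example. The vertices of a flat triangulation can be moved freely, and these translations are the lattice version of diffeomorphisms. Curvature breaks this symmetry \cite{BD}. The gauge modes become \emph{pseudo gauge modes}, the constraints become pseudo constraints, and the equations of motion determine lapse and shift. The canonical formalism of Dittrich and H\"ohn \cite{DH12,DH13} imposes all of these equations, as does the consistent discretization programme \cite{GP}.

What happens to the pseudo gauge modes when the lattice is refined? This is the open question raised at the end of \cite{DH13}. The authors ask for a criterion that separates these modes from gravitons, and suggest that they may be very short ranged. Since the modes govern lapse and shift, the answer also decides whether the exact canonical evolution is a stable approximation of General Relativity.

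We answer the question for the Kuhn lattice, the usual triangulation of the hypercubic lattice. It is also the triangulation produced by repeated tent moves \cite{Tent} on a body centred spatial lattice. The main results are the following.
\begin{itemize}
\item If exact Regge solutions converge regularly to a vacuum spacetime, the limiting map $\varphi$ from the lattice to the spacetime obeys a second order \emph{mesh equation}. Its Lagrangian is given in closed form (theorem \ref{thm_limit}).
\item There is no further local condition: every nondegenerate analytic solution of the mesh equation arises in this way (theorem \ref{thm_real}). The pseudo gauge modes thus become four fields, whose equation contains no trace of the lattice spacing.
\item For \emph{every} non-zero Weyl tensor and generic lattices with a small time step, the mesh equation is nondegenerate. For at least one of two opposite orders of the tent moves it is not hyperbolic (theorem \ref{thm_char}).
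\item For that order the exact Regge evolution is unstable in the sense of Hadamard, however weak the curvature (theorem \ref{thm_unstable}).
\end{itemize}

The closest earlier work is \cite{DH10}. There, perturbation theory around a flat triangulation is shown to require that the quadratic part of Hamilton's principal function be stationary in the background vertex positions. The mesh equation is a continuum counterpart of this condition on an arbitrary vacuum background. That the symmetry breaking is quadratic in the curvature was observed numerically in \cite{BD}. The linearized theory on flat Kuhn lattices goes back to \cite{RW}. Its first correction to the graviton dispersion was recently computed for a family of Lorentzian lattices in \cite{WA}, by an elimination of five non-metric modes that we also use. Complex values of the lapse have been met in cosmological models of consistent discretizations \cite{GP}, and instabilities of variationally moving meshes in elastodynamics \cite{ZOM}. We know of no earlier derivation of the mesh equation or of its ill-posedness.

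Section \ref{sec_pre} collects facts about linearized Regge Calculus. Section \ref{sec_limit} derives the mesh equation, section \ref{sec_char} studies its characteristics, and section \ref{sec_unst} transfers the result to the lattice. We conclude in section \ref{sec_concl}. The construction of exact solutions is given in the appendix.

\section{Preliminaries: Regge Calculus near flat configurations}\label{sec_pre}

\subsection{Action and linearization}

Consider a 4D triangulation, Euclidean or Lorentzian, whose squared edge lengths $s_e$ are close to those of a flat configuration without null faces. For a triangle $\Delta$ with edge vectors $a,b$ put
\[
Q_\Delta=|a|^2|b|^2-(a\cdot b)^2,\qquad \omega_\Delta=\vol(a,b,\cdot,\cdot),\qquad \sigma_\Delta=\sum_{e\subset\Delta}s_e .
\]
In our convention $R(a,b,a,b)$ is $Q_\Delta$ times the sectional curvature. The holonomy around $\Delta$ is $\exp(\rho_\Delta\omega_\Delta)$, with the sense of rotation chosen so that $\Delta$ carries the curvature $+\rho_\Delta\,\omega_\Delta\otimes\omega_\Delta$. In Euclidean signature the deficit angle is $\rho_\Delta\sqrt{Q_\Delta}$. The function $\rho_\Delta(s)$ is analytic and homogeneous of degree $-1$. Up to an overall sign, the Regge action and the Schl\"afli identity read in both signatures \cite{Regge,Sorkin}
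\begin{equation}\label{action}
S=\tfrac12\sum_\Delta\rho_\Delta Q_\Delta,\qquad dS=\tfrac14\sum_\Delta\rho_\Delta\,dQ_\Delta .
\end{equation}
An \emph{exact solution} satisfies, at every inner edge,
\[
\cE_e:=\sum_{\Delta\supset e}\rho_\Delta\frac{\p Q_\Delta}{\p s_e}=0 .
\]

Now linearize around a triangulation of flat space $(\R^4,\eta)$. For a perturbation $q=(q_e)$ of the squared lengths, denote the first variations by $\rho_\Delta[q]$ and $Q'_\Delta[q]$. Let $k_q$ be the piecewise constant tensor with $k_q(e,e)=q_e$. A constant symmetric tensor $k$ is identified with the perturbation $k(e,e)$. For a tensor field $k$, let $q^k_e$ be the mean of $k(e,e)$ along $e$. If $k$ is pure gauge, then $q^k$ is a translation of the vertices and $\rho[q^k]=0$.

Let $\fm_\Delta$ be the uniform measure of mass $\frac12$ on $\Delta$. The next lemma is the linear form of Regge's description of curvature; see \cite{Chr} for three dimensions.

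\begin{Lemma}\label{lem_dist}
As distributions, for every symmetric tensor field $k$,
\begin{equation}\label{dist}
\begin{split}
\Riem'(k_q)\,\vol&=\sum_\Delta\rho_\Delta[q]\,\omega_\Delta\otimes\omega_\Delta\,\fm_\Delta,\\
\Ein'(k_q)\cdot k\,\vol&=\mp\sum_\Delta\rho_\Delta[q]\,Q'_\Delta[k]\,\fm_\Delta .
\end{split}
\end{equation}
The sign depends only on the signature.
\end{Lemma}

\begin{proof}
The linearized curvature is $d\Gamma$, where $\Gamma_{ab}=\frac12(\p_bk_{ac}-\p_ak_{bc})dx^c$ is the connection in the frame $1+k/2$. Across a tetrahedron with conormal $\nu$, the tensor $k_q$ jumps by some $\nu\otimes\zeta+\zeta\otimes\nu$. Hence $\Gamma_{ab}$ is $\frac12(\zeta_a\nu_b-\zeta_b\nu_a)$ times the delta one-form of the tetrahedron. This coefficient is the infinitesimal rotation matching the frames on the two sides. Thus $d\Gamma$ is concentrated on the triangles, with the linearized holonomy as coefficient. The second formula follows by contraction.
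\end{proof}

In a curved metric, three nearby points span a geodesic triangle, which we fill by the geodesics from one vertex to the opposite side. Let $Q^{\rm geo}_\Delta$ be four times its squared area, with the sign of $Q_\Delta$. Let $B_\Delta(k)$ be the first variation of $Q^{\rm geo}_\Delta$ under $\eta\to\eta+k$ with the vertices fixed.

\begin{Lemma}\label{lem_B}
(i) If $\Ein'(k)=0$ and $q$ has finite support, then $\sum_\Delta\rho_\Delta[q]B_\Delta(k)=0$.

(ii) If $k=-\frac13R(\cdot,x,\cdot,x)$, then $B_\Delta(k)=Q'_\Delta[q^k]+\frac1{12}R(a,b,a,b)\,\sigma_\Delta$.
\end{Lemma}

\begin{proof}
Displacing a flat triangle by a vector field $\zeta$ changes $Q^{\rm geo}_\Delta$ by $\sum_{e\subset\Delta}\int_e\nu_{\Delta e}\cdot\zeta$, with constant conormal vectors $\nu_{\Delta e}$. Hence
\[
B_\Delta(k)=2\int Q'_\Delta[k]\,d\fm_\Delta+\sum_{e\subset\Delta}\int_e\nu_{\Delta e}\cdot\zeta_e ,
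\]
where $\zeta_e$ is the displacement of the geodesic $e$ caused by $k$.

(i) The operator $\Ein'$ is self-adjoint, so (\ref{dist}) gives $\sum_\Delta\rho_\Delta[q]\int Q'_\Delta[k]\,d\fm_\Delta=0$. The same holds for the gauge mode generated by any $\zeta$. Therefore $\sum_{\Delta\supset e}\rho_\Delta[q]\,\nu_{\Delta e}=0$ on each edge, and the edge terms cancel as well.

(ii) The difference $B_\Delta(k)-Q'_\Delta[q^k]$ involves only the restriction of $k$ to the plane of $\Delta$, and vanishes if that restriction is pure gauge. It is therefore a multiple of $R(a,b,a,b)$. The factor follows from the classical formula for a small triangle on the unit sphere, whose area is $1+\sigma_\Delta/24+\dots$ times that of the flat triangle with the same sides. Both sides of (ii) are polynomial in the metric of the plane, so the identity holds in any signature.
\end{proof}

\subsection{The Kuhn lattice}

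Let $f_1,\dots,f_4$ be the basis of $\Z^4$, put $f_0=-\sum_{i=1}^4f_i$, and write $f_I=\sum_{i\in I}f_i$ for $I\subset\{0,\dots,4\}$. A 4--simplex of the Kuhn lattice is traced out by the steps $f_0,\dots,f_4$, taken in some cyclic order. There are 15 edges per vertex, with edge vectors $\pm f_I$. Each of the 25 partitions $P=(I|J|K)$ of $\{0,\dots,4\}$ into three blocks gives two triangles per vertex, with sides $f_I,f_J,f_K$. These two are exchanged by the reflections $y\mapsto n-y$, $n\in\Z^4$, which preserve the lattice.

Let $\alpha_{ij}$ be the covector which is $1$ on $f_i$, $-1$ on $f_j$ and $0$ on the other $f_m$. The plane of $P$ is annihilated by
\[
\varpi_P=\alpha_{ij}\wedge\alpha_{kl}\quad\text{if }P=(ij|kl|m),\qquad \varpi_P=\alpha_{ij}\wedge\alpha_{jk}\quad\text{if }P=(ijk|l|m).
\]

A \emph{frame} is an isomorphism $F$ from $\R^4$ to a tangent space of the spacetime. It defines vectors $v_i=Ff_i$, $v_I=Ff_I$ and a flat metric $G$ on the lattice, with $|G|:=|\det G|$. Suppose that the linearized deficits of a perturbation are invariant under translations and reflections, and put $r_P=\sqrt{|G|}\,\rho_P$. By (\ref{dist}), $r_P$ does not depend on $G$. The mean curvature tensor $R$ satisfies
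\begin{equation}\label{mean}
R=\sum_Pr_P\,\varpi_P\otimes\varpi_P,\qquad \sum_Pr_PQ'_P[k]=\mp|G|\,\Ein(R)\cdot k\quad\text{for constant }k .
\end{equation}

For $n=0,\dots,4$ let $r^{(n)}_P$ be $1$ on the three partitions $(n|ij|kl)$, $-1$ on the four partitions $(n|i|jkl)$, and $0$ otherwise. Let $\chi_n$ be the translation invariant perturbation whose value on $\pm f_I$ is the parity, $0$ or $1$, of the number of elements of $I\setminus\{n\}$. Define a $5\times5$ matrix by
\begin{equation}\label{M}
M_{nn}=v_n\cdot v_n,\qquad M_{mn}=-v_m\cdot v_n\quad(m\ne n).
\end{equation}
We call $F$ \emph{admissible} if $\det M\neq0$ and no face of the lattice is null.

\begin{Lemma}\label{lem_kuhn}
(i) For a curvature tensor $R$, let $q^R$ be the perturbation defined by $k=-\frac13R(\cdot,y,\cdot,y)$. Its deficits $r^0(R)$ are invariant and have mean curvature $R$.

(ii) The deficits of $\chi_n$ are $4r^{(n)}$. The five $\chi_n$ and the constant tensors span all translation invariant perturbations.

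(iii) $\sum_Pr^{(m)}_PQ'_P[\chi_n]=-4M_{mn}$.
\end{Lemma}

\begin{proof}
(i) The tensor $k$ is even, and a translation changes it by a pure gauge term. Since $k_{q^R}-k=O(1+|y|)$, the two tensors have the same mean curvature.

(ii) By (i), the map $r\mapsto\sum r_P\varpi_P\otimes\varpi_P$ is onto the 20--dimensional space of curvature tensors. Four vectors with sum zero satisfy $\sum_ia_i\otimes a_i=\sum_{j=2}^4(a_1+a_j)\otimes(a_1+a_j)$. Hence the five independent vectors $r^{(m)}$ lie in the kernel, and they span it. The deficits of $\chi_n$ have zero mean curvature, so it suffices to compute them on $P=(ij|kl|m)$.

We have $k_{\chi_n}=d\theta\otimes d\theta$, where $\theta$ is the piecewise linear function with vertex values $\pm\frac12$ that changes sign along each $f_i$ with $i\ne n$, and not along $f_n$. This is the perturbation induced on the graph of $\theta$. By the Gauss map, $r_P$ is the oriented area, in units of $\varpi_P$, of the polygon traced out by $d\theta$ around the triangle. If $m=n$, then $\theta$ has one value on the triangle and the opposite value on the other vertices of its star. The polygon is then a positively oriented parallelogram with sides $2\alpha_{ij},2\alpha_{kl}$. If $m\neq n$, one of the two sides vanishes. This gives $4r^{(n)}$, and the last claim follows by counting dimensions.

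(iii) Write $s_I=|v_I|^2$. We have $\p Q_P/\p s_I=-v_J\cdot v_K$. Hence $Q'_P[\chi_n]=s_K$ if $\chi_n$ vanishes on the side $K$ only, and $Q'_P[\chi_n]=0$ if it vanishes on all sides. For $m=n$ the sum is thus $-4s_n$. For $m\neq n$, with remaining indices $j,k,l$, it is
\[
s_{jk}+s_{jl}+s_{kl}-s_n-s_{mj}-s_{mk}-s_{ml}=4\,v_m\cdot v_n .\qedhere
\]
\end{proof}

\section{Continuum dynamics of the pseudo gauge modes}\label{sec_limit}

Let $g$ be a smooth vacuum metric with curvature $W$ and signed squared geodesic distance $d^2$. We place the vertices $v$ of $h\Z^4$ at points $x_v$ and write the squared length of the edge $e=vv'$ as
\begin{equation}\label{ansatz}
s_e=d^2(x_v,x_{v'})+h^4\gamma_e .
\end{equation}
Bounded $\gamma$ means second order accuracy, which is what one sees numerically \cite{BG}. Changes of the $x_v$ are the pseudo gauge modes. Among the Regge equations are the four \emph{vertex equations}
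\begin{equation}\label{vertex}
\frac{\p S}{\p x_v}=\frac14\sum_{e=vv'}\cE_e\,\frac{\p d^2(x_v,x_{v'})}{\p x_v}=0 .
\end{equation}

\subsection{The mesh Lagrangian}

For a frame $F$ at $x$, let $R=F^*W(x)$ and $R_P=R(f_I,f_J,f_I,f_J)$. For a translation invariant $\gamma=k+\sum c_n\chi_n$, define
\begin{equation}\label{Lambda}
\Lambda(x,F,\gamma)=\frac1{4\sqrt{|G|}}\sum_Pr_P\Big(Q'_P[\gamma]-\frac{R_P\sigma_P}{12}\Big),\qquad r=r^0(R)+4\sum_nc_nr^{(n)} .
\end{equation}
We compare the Regge action with
\[
\cA=\frac18\sum_\Delta\rho_\Delta(s)\,\big(Q_\Delta(s)-Q_\Delta^{\rm geo}(x)\big).
\]

\begin{Proposition}\label{prop_A}
In a chart write $x_v=x+hX_v$, with $X$ near an admissible flat lattice, and let $\gamma$ be bounded. Each term of $\cA$ is $h^6$ times a smooth function of $(h,x,X,\gamma)$. For $h=0$, $X_v=Fv/h$ and translation invariant $\gamma$, these functions add up to $\Lambda$ over one lattice cell. Moreover,
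\begin{equation}\label{SA}
\frac{\p (S-\cA)}{\p x_v}=O(h^7),\qquad \frac{\p(S-\cA)}{\p\gamma_e}=O(h^8).
\end{equation}
\end{Proposition}

\begin{proof}
Use normal coordinates at $x$, scaled by $h$, and denote the positions in these coordinates again by $X$. The metric is $h^2(\eta+h^2k+O(h^4))$, where $k=k_2+hk_3$ collects the quadratic and cubic terms and $k_2=-\frac13W(\cdot,X,\cdot,X)$. Terms nonlinear in the curvature start at order $h^4$, so $\Ein'(k)=0$. With $q=q^k+\gamma$ we have
\[
s_e=h^2\big(|X_v-X_{v'}|^2+h^2q_e+O(h^4)\big),
\]
and therefore
\[
\rho_\Delta=\rho_\Delta[q]+O(h^2),\qquad Q_\Delta-Q_\Delta^{\rm geo}=h^6\big(Q'_\Delta[q]-B_\Delta(k)\big)+O(h^8).
\]
The first two claims now follow from lemmas \ref{lem_B}(ii) and \ref{lem_kuhn}.

The derivatives in (\ref{SA}) involve only edges within a fixed number of steps. We may therefore give all other edges their flat lengths, so that $q$ has finite support. Then (\ref{action}) yields $S=\frac{h^6}8\sum\rho_\Delta[q]Q'_\Delta[q]+O(h^8)$. Hence, by lemma \ref{lem_B}(i),
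\[
S-\cA=\frac{h^6}8\sum_\Delta\rho_\Delta[q]B_\Delta(k)+O(h^8)=O(h^8).
\]
The remainder is $h^8$ times a smooth function of $h,X,\gamma$, and $\p/\p x_v=O(h^{-1})\,\p/\p X_v$.
\end{proof}

On affine, translation invariant data the second formula in (\ref{SA}) gives $h^{-2}\cE_e\to4\,\p\Lambda/\p\gamma_e$. That is,
\begin{equation}\label{dLambda}
\p_\gamma\Lambda[\gamma']=\frac1{2\sqrt{|G|}}\sum_Pr_PQ'_P[\gamma'] .
\end{equation}
By (\ref{mean}) this vanishes if $\gamma'$ is a constant tensor, so $\Lambda$ depends on $\gamma$ only through $c$. Comparing (\ref{dLambda}) with the derivative of (\ref{Lambda}) at $c=0$ gives
\begin{equation}\label{b}
\sum_Pr^0_PQ'_P[\chi_n]=-\frac{b_n}3,\qquad b_n:=\sum_Pr_P^{(n)}R_P\,\sigma_P .
\end{equation}
Together with lemma \ref{lem_kuhn}(iii), this shows
\[
\sqrt{|G|}\,\Lambda=-\frac1{48}\sum_Pr^0_PR_P\sigma_P-\frac16\,b\cdot c-4\,c^TMc .
\]
For an admissible frame there is a unique stationary point $c=-M^{-1}b/48$.

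\begin{Definition}
The \emph{mesh Lagrangian} is the stationary value of $\Lambda$,
\begin{equation}\label{L}
L(x,F)=\frac1{\sqrt{|G|}}\Big(-\frac1{48}\sum_Pr^0_PR_P\sigma_P+\frac1{576}\,b^TM^{-1}b\Big).
\end{equation}
The \emph{mesh equation} is the Euler--Lagrange equation of $\int L(\varphi,D\varphi)\,d^4y$, for maps $\varphi$ from a domain in $\R^4$ to the spacetime. Its \emph{symbol} $A(\xi)$ is the Hessian of $a\mapsto L(x,F+a\otimes\xi)$ at $a=0$.
\end{Definition}

The function $L$ is quadratic in $W(x)$ and even in $F$. Up to the sign of $\det F$, it is rational in $F$. Multiplying $W$ by a non-zero constant does not change the characteristic equation $\det A(\xi)=0$.

\subsection{Limits of exact solutions}

\begin{Theorem}\label{thm_limit}
Let $\varphi$ be a $C^1$ map on an open set $\Omega\subset\R^4$ with admissible differential. Suppose that, along a sequence $h\to0$, there are exact solutions (\ref{ansatz}) on $h\Z^4\cap\Omega$ which converge regularly in the following sense, locally uniformly:
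\begin{itemize}
\item $x_v-\varphi(v)$ and its first difference quotients tend to zero;
\item $\gamma$ is bounded, and its differences between neighbouring parallel edges tend to zero.
\end{itemize}
Then $\varphi$ is a weak solution of the mesh equation.
\end{Theorem}

\begin{proof}
Within a fixed number of steps of any vertex, the data approach affine, translation invariant data. Hence $\cE_e=0$ implies $\p_\gamma\Lambda\to0$, and $c$ converges to its stationary value. There the derivatives of $\Lambda$ in $x$ and $F$ equal those of $L$.

Let $\zeta$ be a test function with values in a chart. Multiply (\ref{vertex}) by $h^{-2}\zeta(v)$ and sum over the $O(h^{-4})$ vertices in its support. By (\ref{SA}), replacing $S$ by $\cA$ costs $O(h)$. In each term of $\cA$ take $x$ to be one vertex of the triangle. Then $x$ varies by $\zeta$, and $X$ by difference quotients of $\zeta$. By proposition \ref{prop_A} we obtain a Riemann sum converging to $\int(L_x\cdot\zeta+L_F\cdot D\zeta)\,d^4y$, which must therefore vanish.
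\end{proof}

The converse holds in the analytic category.

\begin{Theorem}\label{thm_real}
Let $g$ be analytic, and let $\varphi$ be a real solution of the mesh equation which is holomorphic and bounded on a complex neighbourhood of $0$. Suppose that $D\varphi(0)$ is admissible and that $\det A(\xi)$ is not the zero polynomial at $0$.

Then there is a real neighbourhood $\Omega$ of $0$ such that, for all small $h$, there is an exact solution (\ref{ansatz}) on $h\Z^4\cap\Omega$ with these properties: $x_v-\varphi(v)$ and each of its difference quotients are $O(h)$, while $\gamma$ and each of its difference quotients are bounded. The same $\Omega$ serves for all solutions sufficiently close to $\varphi$ on the complex neighbourhood.
\end{Theorem}

\begin{proof}
See the appendix.
\end{proof}

\section{Characteristics of the mesh equation}\label{sec_char}

\subsection{Tent moves with a small time step}

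Every 4--simplex contains exactly one edge parallel to $f_0$. The Kuhn lattice is thus a stack of tent moves with these edges as tent poles. The lattice time is $t=\frac14(y^1+\dots+y^4)$. Write the frame as
\begin{equation}\label{frame}
F=w+\ve\,u\otimes dt,\quad wf_0=0,\qquad\text{so that}\qquad v_0=-\ve u,\quad v_i=w_i+\tfrac14\ve u .
\end{equation}
The vectors $w_i=wf_i$ generate the spatial lattice. The vector $u$ encodes lapse and shift, and $\ve$ is the ratio of the time step to the spatial spacing. The physical case is that of spacelike $w$ and timelike $u$.

The spatial vertices fall into four classes, which are moved in turn. Replacing $w$ by $-w$ keeps the spatial triangulation and reverses the order of the classes. Since $L$ is even in $F$, this is equivalent to replacing $\ve$ by $-\ve$.

\begin{Theorem}\label{thm_char}
Let $W\neq0$ be any Weyl tensor. For all $(w,u)$ outside a proper algebraic subset there are $\ve_0>0$ and a real covector $p$ with $p(f_0)=0$ such that:
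\begin{itemize}
\item[(i)] for $0<|\ve|<\ve_0$ the frame (\ref{frame}) is admissible and $\det A(dt)\neq0$;
\item[(ii)] for at least one sign of $\ve$, and all $\ve$ of that sign with $|\ve|<\ve_0$, the polynomial $\det A(p+\ve\tau\,dt)$ has a simple non-real root $\tau$. Moreover $|\operatorname{Im}\tau|\to\infty$ as $\ve\to0$.
\end{itemize}
\end{Theorem}

The mechanism is as follows. In the limit of continuous time the mesh equation is invariant under reparametrizations of $t$, so the lapse has no kinetic term. Its kinetic term arises at the next order, which is odd in $\ve$, and so its sign depends on the order of the tent moves. The work lies in showing that the relevant coefficients are non-zero for every $W$. We shall read this off from the poles of $M^{-1}$.

Let $\tilde M$ be the matrix (\ref{M}) with $v_0$ replaced by $-u$. Put $\tilde b=(b_0/\ve^2,b_1/\ve,\dots,b_4/\ve)$.

\begin{Lemma}\label{lem_eps}
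The vector $\tilde b$ is polynomial in $(\ve,w,u)$. Up to sign, $L/\ve$ equals
\begin{equation}\label{cL}
\cL=\frac{\Pi+\tilde b^T\tilde M^{-1}\tilde b/576}{\det(w+u\otimes dt)}=L_1(w,u)+\ve L_2(w,u)+O(\ve^2),
\end{equation}
where $\Pi$ is a polynomial, the determinant is taken in an orthonormal basis, and $L_j$ is homogeneous of degree $j$ in $u$.
\end{Lemma}

\begin{proof}
Call $P$ vertical if $\{0\}$ is one of its blocks. The other 18 partitions form six triples, obtained by adjoining $0$ to one block of a partition $(i|j|kl)$ of $\{1,\dots,4\}$. Components of $R$ with one argument $f_0$ are $O(\ve)$, and those with two are $O(\ve^2)$.

If $R(f_0,\cdot,\cdot,\cdot)=0$, then $k_{q^R}$ is a pull-back under the projection along $f_0$, so $r^0$ vanishes on non-vertical $P$. As $r^0$ is a fixed linear function of $R$, it is in general $O(\ve)$ there. Next evaluate (\ref{mean}) on $(f_0,\cdot,f_0,\cdot)$. Each triple contributes the sum of its $r^0_P$ times $\alpha_{kl}\otimes\alpha_{kl}$. These six tensors are independent, so each of the sums is $O(\ve^2)$.

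Now $R_P=O(\ve^2)$ for vertical $P$, and $R_P\sigma_P$ varies by $O(\ve)$ within a triple. Hence $\sum r_P^0R_P\sigma_P$ and $b_0$ are $O(\ve^2)$. For $i\ge1$, (\ref{mean}) and (\ref{b}) give $b_i=-3\sum r^0_PQ'_P[\chi_i-dt\otimes dt]$. This perturbation vanishes on the tent poles, so $Q'_P=O(\ve)$ for vertical $P$. Thus $b_i=O(\ve)$.

Finally, $b^TM^{-1}b=\ve^2\,\tilde b^T\tilde M^{-1}\tilde b$, and $L$ depends on $\ve$ and $u$ only through $\ve u$.
\end{proof}

For $p(f_0)=0$, let $P_\ve(\tau,p)$ be the Hessian determinant of $a\mapsto\cL(\ve,w+a\otimes p,u+\tau a)$ at $a=0$. It equals $\ve^{-4}\det A(p+\ve\tau\,dt)$ and is regular at $\ve=0$. Define the linear form $\cJ(p)=\p_wL_1[u\otimes p]$.

\subsection{Nondegeneracy}

\begin{Lemma}\label{lem_gen}
For every $W\neq0$ and all $(w,u)$ outside a proper algebraic subset:
\begin{itemize}
\item[(a)] the Hessian $\p_u^2L_1$ has rank three;
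\item[(b)] $L_2\neq0$;
\item[(c)] $\cJ\neq0$, and $P_0(0,p)\neq0$ for some $p$ with $\cJ(p)=0$.
\end{itemize}
\end{Lemma}

\begin{proof}
Each condition says that certain rational functions of $(w,u)$ do not all vanish. It suffices to verify each one at some complex point. After complexification we may use a Euclidean orthonormal basis.

We use an elementary fact. Let $N,D$ be holomorphic on an open subset of $\mathbb C^d$. The part of order $D^{-3}$ in the Hessian of $N/D$ is $2N\,dD\otimes dD/D^3$, which has rank at most one. Hence $D^{2d+1}\det(N/D)''$ is holomorphic. At a point with $D=0$, $dD\neq0$ and $N\ne0$, it is non-zero precisely when $D''$ is nondegenerate on $\ker dD$.

\emph{A pole.} Take orthogonal vectors with $|\mathbf n|^2=|\mathbf z|^2=1$ and $|\mathbf x|^2=|\mathbf y|^2=2$, and put
\[
w_{1,2}=\mathbf z\pm\mathbf x,\qquad w_{3,4}=-\mathbf z\pm\mathbf y,\qquad u=\mathbf n+\beta,\quad\beta\perp\mathbf n .
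\]
At $\ve=0$ we have $\tilde M_{00}=|u|^2$, $\tilde M_{0i}=\beta\cdot w_i$ and $\tilde M_{ij}=2\delta_{ij}+1$. Since $\sum_i(\beta\cdot w_i)^2=4|\beta|^2$,
\begin{equation}\label{sphere}
D:=\det\tilde M=48\,(1-|\beta|^2).
\end{equation}
For $|\beta|^2=1$ the kernel is spanned by $c=(2,-\beta\cdot w_1,\dots,-\beta\cdot w_4)$. Near such a point $\cL=N/D$. At the point itself, $N$ is a non-zero multiple of $(c\cdot\tilde b)^2$, and $dD$ is a non-zero multiple of $c^Td\tilde M\,c$. We compute the latter from
\begin{equation}\label{form}
c^T\tilde Mc=2\sum_mc_m^2|\tilde v_m|^2-\Big|\sum_mc_m\tilde v_m\Big|^2,\qquad \tilde v_0=-u,\quad\tilde v_i=v_i .
\end{equation}

\emph{Its residue.} Take $\beta=\mathbf z$, so that $c=(2,-1,-1,1,1)$. Consider the Weyl tensor
\[
W(a,b,a,b)=2|a_\parallel\wedge b_\parallel|^2+2|a_\perp\wedge b_\perp|^2-|a_\parallel\otimes b_\perp-b_\parallel\otimes a_\perp|^2,
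\]
where $\parallel$ refers to the plane of $\mathbf n$ and $\mathbf z$. To the order needed, the terms of $b_0$ and $b_1$ are as follows. The second column counts the partitions of each kind, with the sign of $r^{(n)}$.
\[
\begin{array}{c|c|c|c}
P&&R_P&\sigma_P\\\hline
(0|12|34)&+1&8\ve^2&8\\
(0|13|24)&+2&-8\ve^2&8\\
(0|1|234)&-4&-2\ve^2&6
\end{array}
\qquad
\begin{array}{c|c|c|c}
P&&R_P&\sigma_P\\\hline
(1|02|34)&+1&-8+4\ve&10-3\ve\\
(1|03|24)&+2&4-4\ve&10+2\ve\\
(1|2|034)&-1&-8-4\ve&10+3\ve\\
(1|3|024)&-2&4&10\\
(1|0|234)&-1&O(\ve^2)&6
\end{array}
\]
Using the symmetries for the other components, we find $\tilde b=(-16,64,64,-64,-64)$ at $\ve=0$. Thus $c\cdot\tilde b=-288$, and the linear functional $W\mapsto c\cdot\tilde b$ is not zero.

The complex Weyl tensors form an irreducible representation of $O(4,\mathbb C)$, because the self-dual and anti-self-dual parts are inequivalent irreducible representations of $SO(4,\mathbb C)$ exchanged by reflections. For any given $W\ne0$ we can therefore rotate the basis $\mathbf n,\mathbf x,\mathbf y,\mathbf z$ so that $N\neq0$ at $\beta=\mathbf z$. This does not change $\tilde M$.

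(a) By (\ref{sphere}), the pole of $\beta\mapsto L_1(w,\mathbf n+\beta)$ is a sphere. The Hessian in $\beta$ is therefore nondegenerate near it. The rank of $\p_u^2L_1$ cannot be four, because homogeneity puts $u$ in its kernel.

(b) By (\ref{form}), $c^T\p_\ve\tilde M\,c=\sum_i(\beta\cdot w_i)^3$. This is non-zero at generic points of the sphere, and so is $N$. At such points $L_2=\p_\ve(N/D)$ has a double pole.

(c) Take $\beta=\mathbf z$. Near the pole, $D^2\cJ$ is holomorphic. At the pole it is a non-zero multiple of $p\mapsto\p_wD[u\otimes p]$. For $p=\alpha_{13}+\alpha_{24}$, the derivative of (\ref{form}) in the direction $u\otimes p$ is $16-64\neq0$. Hence $\cJ\ne0$ near the pole.

Now take $p=\alpha_{12}$, that is, replace $w_1,w_2$ by $w_1+a,\,w_2-a$. Then (\ref{form}) gives
\[
c^T\tilde Mc=4\,(2\,\mathbf x\cdot a+|a|^2).
\]
So $\ker dD=\mathbf x^\perp$ in the space of $a$. This contains $u$, so the plane $\ker\cJ$ tends to a plane containing $\alpha_{12}$ as the pole is approached.

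For $a\perp\mathbf x$, the first order change of $\tilde Mc$ is $2(u\cdot a)(0,1,-1,0,0)$. This is an eigenvector of $\tilde M$ with eigenvalue $2$. By second order perturbation theory, $D''$ on $\mathbf x^\perp$ is a non-zero multiple of $|a|^2-(u\cdot a)^2$. This form is nondegenerate, since $|u|^2=2$. Hence $D^9P_0(0,\alpha_{12})\neq0$ at the pole, and (c) holds at nearby points by continuity.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_char}]
For generic $(w,u)$ and small $\ve\neq0$, the matrix $\tilde M$ is invertible and no face is null. Choose a real $p$ as in lemma \ref{lem_gen}(c), and write $P_\ve(\tau,p)=\sum_{j=0}^8a_j(\ve)\tau^j$.

By (a), the adjugate of $\p_u^2L_1$ is $C\,u\otimes u$ with $C\neq0$. Euler's identity gives $\p_u^2L_2[u,u]=2L_2$ and $\p_w\p_uL_1[u\otimes p,u]=\cJ(p)$. Therefore
\[
a_8(\ve)=2CL_2\,\ve+O(\ve^2),\qquad a_7(0)=2C\cJ(p)=0,\qquad a_0(0)\neq0 .
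\]
Together with (b), the first formula proves (i).

The degree of $P_0(\cdot,p)$ is $8-m$ for some $2\le m\le8$. Put $\tau=|\ve|^{-1/m}z$. As $\ve\to0^\pm$,
\[
|\ve|^{(8-m)/m}P_\ve(\tau,p)\longrightarrow z^{8-m}\big(\pm2CL_2\,z^m+a_{8-m}(0)\big).
\]
The bracket has simple non-zero roots. Since $m\ge2$, some of them are non-real for at least one of the signs. These roots persist for small $\ve$, which proves (ii).
\end{proof}

\noindent\textbf{Consequence:} By (i), $\det A(dt)\ne0$ for generic frames at every point where $W\ne0$. The Cauchy--Kovalevskaya theorem then solves the mesh equation for arbitrary nearby analytic data $\varphi,\p_t\varphi$ on $t=0$. By theorem \ref{thm_real}, all these solutions are limits of exact Regge solutions. Over one fixed spacetime, the analytic limits are thus parametrized by eight functions of three variables. Restored diffeomorphism symmetry would instead give four free functions of four variables.

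\section{Instability of the exact evolution}\label{sec_unst}

We allow a stability estimate to lose any number of derivatives, to use any fixed number of initial layers, and to hold on an arbitrarily small region. Let $D^\alpha$ denote the lattice difference quotients.

\begin{Definition}\label{def_stab}
A family $s^h$ of exact solutions on $h\Z^4\cap\Omega$ is \emph{stable at $0$} if there are constants $m,C,\delta>0$ and a neighbourhood $\Omega'$ of $0$ with the following property. For all small $h$, every exact solution $s$ with $|s-s^h|\le\delta h^2$ satisfies
\begin{equation}\label{stab}
\max_{\Omega'\cap\{t\ge0\}}|s-s^h|\;\le\;C\max_{|\alpha|\le m}\;\max_{\Omega\cap\{|t|\le mh\}}|D^\alpha(s-s^h)| .
\end{equation}
\end{Definition}

The initial slab in (\ref{stab}) contains the canonical data of \cite{DH12,DH13}, since the momenta are functions of the lengths in adjacent layers.

\begin{Theorem}\label{thm_unstable}
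Let $g$ be an analytic Lorentzian vacuum metric, and let $x_0$ be a point with $W(x_0)\ne0$. For all $(w,u)$ at $x_0$ outside a proper algebraic subset, there are a sign and an $\ve_0>0$ such that the following holds for $0<\ve<\ve_0$.

The mesh equation has analytic solutions with $\varphi(0)=x_0$ and $D\varphi(0)=\pm w+\ve u\otimes dt$. Each of them is, near $0$, the regular limit of a family of exact Regge solutions which is not stable at $0$. The estimate (\ref{stab}) fails even if $s$ is restricted to families converging regularly to the same spacetime.
\end{Theorem}

\begin{proof}
Use coordinates $(t,y')$, with $y'$ constant along $f_0$. By theorem \ref{thm_char}, $\det A(dt)\neq0$ at $0$, and $\det A(p+\tau\,dt)$ has a simple root with $\operatorname{Im}\tau>0$. The Cauchy--Kovalevskaya theorem gives $\varphi$, and theorem \ref{thm_real} gives $s^h$.

Fix $\lambda\geq1$ and a real vector $a$. Let $\varphi_\sigma$ be the solution obtained by adding $\sigma a\cos(\lambda p\cdot y')$, or $\sigma a\sin(\lambda p\cdot y')$, to the datum $\p_t\varphi$ on $t=0$. These perturbations are entire. For $|\sigma|$ small depending on $\lambda$, the solution $\varphi_\sigma$ is therefore holomorphic in $\sigma$ and on a complex neighbourhood of $0$ that is independent of $\lambda$. We apply theorem \ref{thm_real} with this neighbourhood. It gives exact solutions $s^h_\sigma$ on one fixed $\Omega$. The functions $h^{-2}s^h_{\sigma,e}$ converge with all difference quotients to $(\varphi_\sigma^*g)(e,e)$.

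Suppose that (\ref{stab}) holds. Apply it to $s=s_\sigma^h$, divide by $h^2$ and let $h\to0$. Then divide by $\sigma$ and let $\sigma\to0$. Combining the cosine and the sine, we obtain solutions $\psi_\lambda$ of the linearized mesh equation $\mathcal D\psi=0$ with
\[
\psi_\lambda=0,\qquad\p_t\psi_\lambda=a\,e^{-i\lambda p\cdot y'}\qquad\text{on }t=0 .
\]
The equation bounds their derivatives of order $j$ on $t=0$ by $O(\lambda^j)$. So the estimate says that the Lie derivative $\pounds_{\psi_\lambda}g$ is $O(\lambda^{m+1})$ on $\Omega'\cap\{t\ge0\}$. Along a geodesic with tangent $T$, the derivative of $g(\psi_\lambda,T)$ is $\frac12(\pounds_{\psi_\lambda}g)(T,T)$. Joining each point to $t=0$ by four geodesics with independent directions, we find
\begin{equation}\label{poly}
\psi_\lambda=O(\lambda^{m+1})\quad\text{on a fixed neighbourhood of $0$ in }\{t\ge0\}.
\end{equation}

We contradict this by the method of Lax \cite{Lax}. The operator $\mathcal D$ is formally self-adjoint, has analytic coefficients and has symbol $A$. Since $\tau$ is a simple root, the eikonal equation $\det A(d\Phi)=0$ has an analytic solution with
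\[
\Phi|_{t=0}=p\cdot y'+i|y'|^2,\qquad\p_t\Phi(0)=\tau .
\]
Near $0$ it satisfies $\operatorname{Im}\Phi\ge c\,(t+|y'|^2)$ for $t\ge0$, with some $c>0$. For the same reason the transport equations are non-characteristic and can be solved to any order. After multiplication by a cutoff equal to one near $0$, this gives for each $j$ a function
\[
\zeta_\lambda=e^{i\lambda\Phi}(a_0+\lambda^{-1}a_1+\dots),\qquad a_0(0)\ne0,\qquad\mathcal D\zeta_\lambda=O(\lambda^{-j})\quad\text{for }t\ge0 .
\]
Green's formula yields
\[
\int_{t=0}\zeta_\lambda^TA(dt)\,\p_t\psi_\lambda=\pm\int_{t>0}\psi_\lambda^T\,\mathcal D\zeta_\lambda .
\]
By (\ref{poly}), the right side is $O(\lambda^{m+1-j})$. The left side is a Gaussian integral, asymptotic to a non-zero constant times $\lambda^{-3/2}a_0(0)^TA(dt)\,a$. As $A(dt)$ is invertible, we can choose $a$ so that this coefficient is non-zero. Taking $j=m+3$ gives a contradiction.
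\end{proof}

The theorem applies, for instance, at every point of the Kerr spacetimes of non-zero mass and of the non-flat Kasner spacetimes.

\section{Conclusions}\label{sec_concl}

The regular continuum limit of Regge Calculus on the Kuhn lattice consists of a vacuum spacetime together with a map $\varphi$. This map moves like an elastic medium whose elastic constants are quadratic in the Weyl tensor. It does not act back on the limiting metric. This provides the criterion asked for in \cite{DH13}:
\begin{itemize}
\item Gravitons are variations of the spacetime. Their characteristic cone is the light cone.
\item Pseudo gauge modes are variations of $\varphi$. Their characteristic cone is $\det A(\xi)=0$, which depends on the shape of the lattice and on the direction of the Weyl tensor.
\end{itemize}
The action of the pseudo gauge modes is suppressed by $h^2W^2$, but this factor drops out of their equation. They are therefore not confined to the lattice scale, and their instability is cured neither by refining the lattice nor by weakening the curvature. By theorem \ref{thm_char}(ii), their growth rate per unit proper time, at fixed wavelength, even diverges as $\ve\to0$.

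The results have definite limits. They are local, they concern the Kuhn lattice, and the construction of exact solutions uses analyticity. The instability is one of the edge lengths, and the perturbed solutions in its proof converge to the same spacetime. It does not affect schemes that prescribe lapse and shift and discard four equations per vertex. Finally, we have proved it for at least one of the two opposite orders of tent moves. Whether the other order is ever stable, and whether some other triangulation gives a hyperbolic mesh equation for all Weyl tensors, remain open.

\appendix

\section{Proof of theorem \ref{thm_real}}

Difference schemes with analytic data can converge without being stable; see \cite{Dahl,Matthes} for earlier results of this kind. We use a majorant method for Newton series.

\subsection{Reduction of the equations}

Label the vertices by $n\in\Z^4$, and the edges by their base point $n$ and $e\in\{0,1\}^4\setminus\{0\}$. Let $\delta_j$ be the forward differences and $D_j=\delta_j/h$. Call $e$ \emph{short} if it has at most two non-zero entries, and \emph{long} otherwise. The ten tensors $e\otimes e$ with $e$ short form a basis, so $e'\otimes e'=\sum_ec_{ee'}\,e\otimes e$ for long $e'$. Put
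\begin{align*}
Z_{e'}(n)&=h^{-2}\cE_{e'}(n),\qquad V(n)=h^{-5}\,\p S/\p x(n),\\
Y(n)&=h^{-2}\sum_{e\text{ short}}\Big[\cE_e(n)+\tfrac12\sum_{e'\text{ long}}c_{ee'}\big(\cE_{e'}(n)+\cE_{e'}(n+e-e')\big)\Big]e\otimes e .
\end{align*}
Let $\Sigma_N=\{n\ge0:\sum n_i\le N\}$ and $\one=(1,1,1,1)$. We assume throughout that $Dx$ is close to $D\varphi(0)$.

\begin{Lemma}\label{lem_red}
Suppose that $Z=0$ on $\Sigma_{N+8}-2\cdot\one$ and $V=0$ on $\Sigma_N$. Suppose also that, on $\Sigma_{N+4}-\one$, we have $Y^{ij}=0$ for $i\neq j$, and $Y^{ii}=0$ on the face $n_i=-1$. Then $\cE_e=0$ for every edge that meets $\Sigma_N$.
\end{Lemma}

\begin{proof}
The conditions on $Z$ and $Y$ give $\cE_e=0$ for all these edges that are not parallel to an axis, and for the axis edges entering $\Sigma_N$ through its coordinate faces. At a vertex, (\ref{vertex}) then relates the four incoming to the four outgoing axis edges. The four outgoing coefficients $\p d^2/\p x$ are linearly independent. The claim follows by induction on $\sum n_i$.
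\end{proof}

Translate the fields and equations by fixed lattice vectors, so that the conditions are imposed on $\Sigma_{N+8},\Sigma_N,\Sigma_{N+4}$ and involve only forward differences. By the expansions in proposition \ref{prop_A}, $Z,V,Y$ are analytic functions of $h$, of $U=(x,Dx,\gamma)$, and of finitely many $\delta^\beta Dx$ and $\delta^\beta\gamma$. Give $U$ weight $0$, give $h$ weight $1$, and give the differences weight $|\beta|$. Decompose $\gamma_e=\mu(e,e)+\nu_e$, with $\nu=0$ on short edges.

\begin{Lemma}\label{lem_wt}
The expansions of $Z,V,Y$ in the variables of positive weight start at weights $0,1,2$, respectively. The leading parts of $Z$ and $V$ are $4\Lambda_\nu$ and $h(\Lambda_x-\p_j\Lambda_{F_j})$, with derivatives replaced by difference quotients, and do not contain $\mu$. The terms of $Y$ linear in the second differences of $\mu$ form a non-zero multiple of the linearized Einstein operator of $G$.
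\end{Lemma}

\begin{proof}
The leading part can be read off by sampling arbitrary smooth fields and expanding in $h$. For $Z$ and $V$ the claims then follow from proposition \ref{prop_A} and the independence of $\Lambda$ from $\mu$.

On affine, translation invariant data, $Y=h^{-2}\sum_{\text{all }e}\cE_e\,e\otimes e$. This vanishes at $h=0$ by (\ref{mean}). Now sample $\gamma$ at the midpoints of the edges, and keep the midpoint of a short edge $e$ fixed. Replacing $h$ by $-h$ amounts to reflecting the lattice in this midpoint, which preserves the bracket in $Y$. The corresponding coefficient of $Y$ is thus even in $h$, and hence $O(h^2)$.

For the last claim put $h=0$, and take $x$ affine and $\mu$ quadratic. The values $\mu(n)(e,e)$ differ from $q^\mu$ by affine functions of $n$, which do not contribute to $Y$. Up to a gauge mode, $q^\mu$ is $q^R$ with $R=\Riem'(\mu)$. Lemma \ref{lem_kuhn}(i) and (\ref{mean}) complete the proof.
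\end{proof}

\subsection{Norms}

We shall fix weights $0<\kappa_j\le1$, then a small $\theta$, then a small length $\ell$, and finally let $h\to0$. Adjust $\ell$ by less than $h$ so that $K=\ell/h$ is an integer, and put $N=\lfloor\theta K\rfloor$. Place $n=0$ at a lattice point next to $-\frac18\theta\ell\,\one$. The region covered by lemma \ref{lem_red} then contains a fixed neighbourhood $\Omega$ of $y=0$. Constants $C$ do not depend on $\theta,\ell,h$.

A function $u$ on $\Sigma_{2N}$ is determined by its Newton coefficients $\delta^\alpha u(0)$, $|\alpha|\le2N$. For $m\ge0$ put
\[
|u|_k=\max_{|\alpha|=k}\kappa^{-\alpha}|\delta^\alpha u(0)|,\qquad\|u\|_m=\sum_{k\le2N}(1+k)^m\binom Kk|u|_k .
\]
These norms have four properties.

\smallskip\noindent
(N1) \emph{They are algebra norms and dominate the maximum norm on $\Sigma_{2N}$.} Indeed, $\delta(uv)=u\,\delta v+v\,\delta u+\delta u\,\delta v$ gives
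\[
|uv|_k\le\sum_{I\cup J=\{1,\dots,k\}}|u|_{|I|}\,|v|_{|J|} .
\]
Summing over the $k$--element subsets of a $K$--element set gives $\|uv\|_m\le\|u\|_m\|v\|_m$. Newton's formula gives $|u(n)|\le\sum_k\binom{\sum n_i}{k}|u|_k\le\|u\|_0$. In particular, analytic functions may be applied to elements of small norm.

\smallskip\noindent
(N2) \emph{If $u$ is sampled from a bounded holomorphic function on a fixed neighbourhood of $y=0$, then it differs from its value at $y=0$ by $O(\ell)$ in each norm.} This follows from Cauchy's estimate $|\delta^\alpha u(0)|\le C(Ch)^kk!$ and from $\binom Kkk!\,h^k\le\ell^k$.

\smallskip\noindent
(N3) Call a linear operator $T$ on polynomials \emph{graded of degree} $d\in\Z$ if $|Tu|_k\le C|u|_{k+d}$ for all $k$. \emph{On polynomials of degree at most $2N$,}
\[
\|K^dTu\|_m\le C\|u\|_{m+d},\qquad\|\delta_ju\|_m\le C\theta\|u\|_m .
\]
Both follow from $\binom K{k-1}/\binom Kk=k/(K-k+1)$. The operator $\delta_j$ shifts the Newton coefficients and has degree $1$. The opposite shift $\delta_j^{-1}$ is a right inverse of degree $-1$.

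\smallskip\noindent
(N4) \emph{For such polynomials, $|D^\alpha u|\le C_\alpha\ell^{-|\alpha|}\|u\|_0$ on $\Sigma_{2N}$.} This follows from Newton's formula and $\binom{2N}k\le2^{-k}\binom Kk$.

\subsection{The linear problem}

Let $\gamma^0(y)$ be the stationary point of $\Lambda$ along $\varphi$ that vanishes on short edges. We look for a solution
\[
x=\varphi+\ell\psi,\qquad\gamma=\gamma^0+\mu+\nu ,
\]
where the corrections $\psi,\mu,\nu$ are polynomials of degree at most $2N$. For $m=2,3$ we measure the corrections by $\|\psi\|_{m+1}+\|\mu\|_m+\|\nu\|_m$, and the triple $(Z,KV,K^2Y)$ in the norms with indices $m,m-1,m-2$.

Let $\cF(\psi,\mu,\nu)$ be this triple, truncated to the Newton coefficients that express the conditions of lemma \ref{lem_red}. A face condition involves the coefficients with $\alpha_i=0$. Write $\p_j=K\delta_j$. By lemma \ref{lem_wt}, the principal part $\cF_0$, with coefficients frozen at $y=0$, is the same truncation of
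\[
\Big(4\Lambda_{\nu F_j}\p_j\psi+4\Lambda_{\nu\nu}\nu,\quad-\Lambda_{F_iF_j}\p_i\p_j\psi-\Lambda_{F_j\nu}\p_j\nu,\quad c\,\Ein'(\p)\mu+T_3(\p)\psi+T_2(\p)\nu\Big).
\]
Here $c\ne0$, and $T_d$ is homogeneous of degree $d$.

\begin{Lemma}\label{lem_inv}
For suitable $\kappa$, the operator $\cF_0$ has a right inverse $\mathcal R$ which is uniformly bounded for $m=2,3$. Its components $\psi,\nu$ depend only on the first two entries of the data.
\end{Lemma}

\begin{proof}
Consider the homogeneous polynomials $\det A(\xi)$ and $\Box(\xi)=G^{ij}\xi_i\xi_j$. Take $\kappa_j=\kappa_1^{9^{j-1}}$ with $\kappa_1$ small. Then, in each of them, one monomial $\xi^\beta$ exceeds twice the sum of the others in absolute value at $\xi=\kappa$. For either polynomial $P$, the operator $P(\delta)\delta^{-\beta}$ is inverted by a Neumann series in each $|\cdot|_k$. Thus $P(\delta)$ has the graded right inverse $P^{-1}=\delta^{-\beta}(P(\delta)\delta^{-\beta})^{-1}$. Its range consists of the polynomials whose coefficients are supported in $\beta+\mathbb N^4$, and $P(\delta)$ is injective there.

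Since $M$ is invertible, so is $\Lambda_{\nu\nu}$. Eliminating $\nu$ from the first two equations leaves $A(\p)\psi$, which we invert by means of $\operatorname{adj}A(\delta)\,(\det A)^{-1}$.

It remains to solve for $\mu$. We are given the off-diagonal components of a tensor $E$ and the face values of its diagonal components. Subtract $\delta_i^{-1}\sum_{j\neq i}\delta_jE^{ij}$ from the latter, extended by zero in the space of coefficients. This defines $E$ with $\delta_iE^{ij}=0$. For a divergence free, trace reversed tensor $\bar\mu$, the Einstein operator is $-\frac12\Box\bar\mu$. So we need a divergence free solution of $\Box\bar\mu=E$.

The divergence $\zeta$ of $\Box^{-1}E$ satisfies $\Box\zeta=0$. Choose an index $j$ that does not occur in the dominant monomial of $\Box$. Then $\delta_j$ preserves the range of $\Box^{-1}$, and so commutes with $\Box^{-1}$. The operator $\mathcal I=(1-\Box^{-1}\Box)\delta_j^{-1}$ therefore maps $\ker\Box$ to itself and is a right inverse of $\delta_j$ there. Define a symmetric tensor $k$ whose only non-zero entries are
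\[
k^{jl}=\mathcal I\zeta^l\quad(l\ne j),\qquad k^{jj}=\mathcal I\Big(\zeta^j-\sum_{l\ne j}\delta_lk^{jl}\Big).
\]
It has $\Box k=0$ and divergence $\zeta$. Hence $\bar\mu=\Box^{-1}E-k$ is the required solution.

All operators used are graded, and the resulting polynomials have degree at most $N+9$. The bounds follow from (N3).
\end{proof}

\subsection{The nonlinear problem}

\begin{Lemma}\label{lem_lip}
For $m=2,3$ we have $\|\cF(0)\|\le C\ell$. On the ball of radius $\theta$, the map $\cF-\cF_0$ has Lipschitz constant at most $C(\theta+\ell)$.
\end{Lemma}

\begin{proof}
Let $U_0$ be the background value of $U$ at $y=0$. By (N2), $\|U-U_0\|_m\le C(\ell+\theta)$. A variable of weight $d\geq1$ is a background term of norm $O(h^d)$, plus possibly a difference of order $d$ of $\p\psi$, $\mu$ or $\nu$. Multiply it by $K^j$, where $0\le j\le\min(d,2)$. By (N3), in the norm with index $m-j$, the result has size at most $C(\ell+\theta)$ and Lipschitz constant at most $C\theta^{d-j}$.

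Consider one of $Z,V,Y$, with leading weight $d_0$. It vanishes when $U=U_0$ and all other variables are zero. Its terms that are linear in the variables of weight $d_0$, with frozen coefficients, give $\cF_0$, background terms of size $O(\ell)$, and in the case of $Z$ a multiple of $\ell\psi$.

By Taylor's formula, the rest is a finite sum of products of an analytic coefficient with one of the following:
\begin{itemize}
\item a variable of weight greater than $d_0$;
\item two variables of total weight at least $d_0$, where the components of $U-U_0$ count as variables of weight $0$.
\end{itemize}
Distribute the factor $K^{d_0}$ over these variables and use (N1). In the first case we gain a factor $\theta$. In the second case each factor is $O(\ell+\theta)$. This gives the Lipschitz bound. When the corrections vanish, every term is $O(\ell)$.
\end{proof}

Choose $\theta$ small, and then $\ell$ small. For $m=3$, the map $z\mapsto z-\cF(\mathcal Rz)$ is a contraction of a ball whose radius is a fixed multiple of $\theta$. Its fixed point gives $\cF=0$, and so an exact solution by lemma \ref{lem_red}. By (N4), all difference quotients of $\gamma$ are bounded.

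It remains to show that $\psi=O(h)$. Let $\cF_1$ and $z_1$ denote the first two entries of $\cF$ and $z$. The corresponding part of $\cF_0$ does not contain $\mu$, and $\psi,\nu$ are determined by $z_1$. Comparing the solution with $(0,\mu,0)$ and using lemma \ref{lem_lip} for $m=2$, we obtain
\[
\|z_1\|\le2\,\|\cF_1(0,\mu,0)\| .
\]
The leading parts of $Z$ and $V$ do not contain $\mu$. They contribute $O(h)$ to the right side, because $\varphi$ solves the mesh equation and $\gamma^0$ is stationary. All other terms have at least one more unit of weight. Since $\|\mu\|_3$ is bounded, (N3) shows that they contribute $O(1/K)=O(h)$ for $m=2$. Thus $\|\psi\|_3=O(h)$, and (N4) gives the stated convergence.

Finally, replace $\varphi$ by a solution within a distance $\ell$ of it on the complex neighbourhood. All estimates hold with the same $\cF_0$, $\theta$ and $\ell$. Hence the same $\Omega$ can be used. \hfill$\square$

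\begin{thebibliography}{99}\small
\bibitem{Regge} T.~Regge, General relativity without coordinates, Nuovo Cim. 19 (1961) 558.
\bibitem{BD} B.~Bahr and B.~Dittrich, (Broken) gauge symmetries and constraints in Regge Calculus, Class. Quant. Grav. 26 (2009) 225011, arXiv:0905.1670.
\bibitem{DH12} B.~Dittrich and P.~A.~H\"ohn, Canonical simplicial gravity, Class. Quant. Grav. 29 (2012) 115009, arXiv:1108.1974.
\bibitem{DH13} B.~Dittrich and P.~A.~H\"ohn, Constraint analysis for variational discrete systems, J. Math. Phys. 54 (2013) 093505, arXiv:1303.4294.
\bibitem{GP} R.~Gambini and J.~Pullin, Consistent discretizations as a road to quantum gravity, arXiv:gr-qc/0512065.
\bibitem{Tent} J.~W.~Barrett, M.~Galassi, W.~A.~Miller, R.~D.~Sorkin, P.~A.~Tuckey and R.~M.~Williams, A parallelizable implicit evolution scheme for Regge calculus, Int. J. Theor. Phys. 36 (1997) 815.
\bibitem{DH10} B.~Dittrich and P.~A.~H\"ohn, From covariant to canonical formulations of discrete gravity, Class. Quant. Grav. 27 (2010) 155001, arXiv:0912.1817.
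\bibitem{RW} M.~Ro\v cek and R.~M.~Williams, Quantum Regge calculus, Phys. Lett. B 104 (1981) 31.
\bibitem{WA} J.~Washburn and E.~Allahyarov, Birefringent gravitons in Lorentzian Regge calculus on the Kuhn lattice, arXiv:2612.04408.
\bibitem{ZOM} M.~G.~Zielonka, M.~Ortiz and J.~E.~Marsden, Variational $r$-adaption in elastodynamics, Int. J. Numer. Meth. Eng. 74 (2008) 1162.
\bibitem{Sorkin} R.~Sorkin, Time-evolution problem in Regge calculus, Phys. Rev. D 12 (1975) 385.
\bibitem{Chr} S.~H.~Christiansen, On the linearization of Regge calculus, Numer. Math. 119 (2011) 613, arXiv:1106.4266.
\bibitem{BG} L.~Brewin and A.~P.~Gentle, On the convergence of Regge calculus to general relativity, Class. Quant. Grav. 18 (2001) 517, arXiv:gr-qc/0006017.
\bibitem{Lax} P.~D.~Lax, Asymptotic solutions of oscillatory initial value problems, Duke Math. J. 24 (1957) 627.
\bibitem{Dahl} G.~Dahlquist, Convergence and stability for a hyperbolic difference equation with analytic initial-values, Math. Scand. 2 (1954) 91.
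\bibitem{Matthes} D.~Matthes, Convergence in discrete Cauchy problems and applications to circle patterns, Conform. Geom. Dyn. 9 (2005) 1.
\end{thebibliography}

\end{document}
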